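\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Generalized Hurwitz polynomials and the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Tyaglov's theorem that a real polynomial
$p_0(z^2)+zp_1(z^2)$ is generalized Hurwitz exactly when $p_0$ and $p_1$ are
coprime and $p_1/p_0$ maps the upper half-plane into the lower one, together
with the formula for its order. The conditions on the zeroes reduce to one sign
condition on residues. The hard implication then follows from the maximum
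principle in a quadrant.
\end{abstract}

\tableofcontents

\section*{Introduction}

A real polynomial $p(z)=p_0(z^2)+zp_1(z^2)$ is stable if its zeroes have negative
real parts. By the Hermite--Biehler theorem, the quotient $\Phi=p_1/p_0$ of a
stable polynomial is an \textit{R}-function, that is, it maps the upper
half-plane into the lower one, and its poles are
negative~\cite[Chapter~XV]{Gantmacher}. M.\,Tyaglov~\cite{Tyaglov} determined what
happens when the poles may have either sign. Nonreal zeroes of $p$ remain in the
left half-plane. Simple nonnegative zeroes may appear, and their mirror images
divide the negative zeroes into groups of prescribed parity. He called such
polynomials \textit{generalized Hurwitz}. The main theorem
of~\cite{Tyaglov}, Theorem~5.3 there and Theorem~\ref{Th.main} here, says that
this distribution of zeroes is equivalent to the property of $\Phi$, and it counts
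the nonnegative zeroes of $p$ in terms of the poles of $\Phi$.

The difficult direction leads from the zeroes to $\Phi$. In~\cite{Tyaglov}, the
stable and the self-interlacing polynomials are characterized first. A general $p$
is then factored into one polynomial of each kind, and the signs of the residues
of $\Phi$ are found by comparing several interlacing sequences. The cases are
separated by the parity of the degree, the sign of the second coefficient, and the
vanishing of $p(0)$. Part of the theorem had been obtained, in rotated form, by
V.\,Pivovarchik~\cite{Pivovarchik}. With H.\,Woracek he gave two proofs of its
analogue for entire functions, one using indefinite de Branges
spaces~\cite{PW1} and a more elementary one using a perturbation that shifts the
zeroes~\cite{PW2}.\footnote{Our description of \cite{Pivovarchik,PW1,PW2} relies
on the account in~\cite{Tyaglov} and on the abstract of~\cite{PW2}.}

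Our proof rests on the function
\[
g(z)=\frac{p_1(z^2)}{p(z)},\qquad\text{for which}\qquad
\frac1{g(z)}=z+\frac1{\Phi(z^2)}.
\]
The poles of $\Phi$ are unknown, but those of $g$ are among the given zeroes of
$p$. The parity conditions say just that the residues of $g$ on $[0,+\infty)$ are
positive. The maximum principle then gives $\Im g\leqslant0$ in the first
quadrant, which means that $\Im(1/\Phi(u))\geqslant-\Im\sqrt u$ in the upper
half-plane. A square root is too small to affect the sign of the imaginary part
near a pole of a rational function, so it may be dropped. This is the whole
argument. It needs no factorization, deformation or induction, and it treats all
the cases above at once. The stable and self-interlacing theorems come out as
special cases.

Some ingredients are borrowed. Reading the parity conditions as signs of residues
is familiar from scattering theory for Jacobi matrices, where $p$ corresponds to
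the Jost function. Our condition~\eqref{sign} is the analogue of the positivity
of the canonical weights of D.\,Damanik and B.\,Simon~\cite{DamanikSimon}
(see also~\cite{GeronimoCase}), and~\eqref{boundary} is the analogue of their
formula for the imaginary part of the Weyl function. They prove their inverse
theorem by stripping Jacobi coefficients. The parity conditions appear in that
setting as the ``oddly interlacing'' property of R.\,Kozhan~\cite{Kozhan}. Our
treatment of sufficiency and of the order condenses computations
from~\cite{Tyaglov}. Lemma~\ref{Lem.root} is the classical argument for the partial
fraction expansion of an \textit{R}-function (see~\cite{ChebotarevMeiman}), run
under a weaker hypothesis. We have not seen the proof of necessity elsewhere.

Sections~\ref{Sec.aux} and~\ref{Sec.parts} each contain one lemma. The theorem is
proved in Section~\ref{Sec.general}, where the maximum principle is the only
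result quoted. In Section~\ref{Sec.criteria}, which is not needed for the proof,
we deduce the criteria of Hurwitz and of Li\'enard and Chipart type.

\section{Auxiliary facts on rational functions}\label{Sec.aux}

Let $\mathbb{C}_+$ denote the open upper half-plane.

\begin{definition}
A real rational function $F$ is an \textit{R-function} if $\Im F(u)<0$ for all
$u\in\mathbb{C}_+$.
\end{definition}

\begin{lemma}\label{Lem.root}
Let $h$ be a real rational function such that $\Im h(u)\geqslant-|u|^{1/2}$
whenever $u\in\mathbb{C}_+$ is not a pole. Then
\begin{equation}\label{fractions}
h(u)=\alpha u+\beta+\sum_{j}\frac{\gamma_j}{\omega_j-u},\qquad
\alpha\geqslant0,\quad\gamma_j>0,\quad\beta,\omega_j\in\mathbb{R},
\end{equation}
where the sum is finite and may be empty.
\end{lemma}

\begin{proof}
Let $\omega$ be a pole of order $m$ with $\Im\omega\geqslant0$, so that
$r^mh(\omega+re^{i\theta})\to ce^{-im\theta}$ as $r\to+0$, with $c\neq0$. The
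hypothesis gives $\Im(ce^{-im\theta})\geqslant0$ for every direction $\theta$
that leads from $\omega$ into $\mathbb{C}_+$. If $\Im\omega>0$, every direction
does, and this is impossible. Since $h$ is real, all its poles are therefore
real. At a real pole, $c$ is real and $c\sin m\theta\leqslant0$ for
$0<\theta<\pi$. Hence $m=1$ and $c<0$.

Suppose that the polynomial part of $h$ has degree $m\geqslant1$ and leading
coefficient $\alpha$. Then $r^{-m}h(re^{i\theta})\to\alpha e^{im\theta}$ as
$r\to+\infty$. As $m>\frac12$, the hypothesis gives
$\alpha\sin m\theta\geqslant0$ for $0<\theta<\pi$. Hence $m=1$ and $\alpha>0$.
\end{proof}

A function of the form~\eqref{fractions} satisfies, away from its poles,
\begin{equation}\label{K}
\Im h(u)=K(u)\Im u\quad(u\in\mathbb{C}),\qquad h'(u)=K(u)\quad(u\in\mathbb{R}),
\end{equation}
where $K(u)=\alpha+\sum_j\gamma_j|u-\omega_j|^{-2}$. Note that $K>0$ unless $h$ is
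constant.

We use the maximum principle in the following standard
form~\cite[Theorem~2.3.1]{Ransford}: \textit{if $V$ is harmonic in a plane domain
and $\limsup V\leqslant0$ at every boundary point, including $\infty$ when the
domain is unbounded, then $V\leqslant0$ in the domain.}

\section{Even and odd parts. The associated functions}\label{Sec.parts}

From now on,
\begin{equation}\label{poly}
p(z)=a_0z^n+a_1z^{n-1}+\dots+a_n=p_0(z^2)+zp_1(z^2),\qquad a_0>0,
\end{equation}
is a real polynomial of degree $n\geqslant2$ (for $n=1$ see
Remark~\ref{Rem.linear}), and $l=[n/2]$. Thus
\[
\begin{array}{lll}
p_0(u)=a_0u^l+a_2u^{l-1}+\dots,& p_1(u)=a_1u^{l-1}+a_3u^{l-2}+\dots
&\text{if } n=2l,\\[1mm]
p_0(u)=a_1u^l+a_3u^{l-1}+\dots,& p_1(u)=a_0u^{l}+a_2u^{l-1}+\dots
&\text{if } n=2l+1.
\end{array}
\]
We work with the functions
\begin{equation}\label{W}
\Phi(u)=\frac{p_1(u)}{p_0(u)},\qquad h(u)=\frac{p_0(u)}{p_1(u)},\qquad
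W(z)=\frac{p(z)}{p_1(z^2)}=z+h(z^2).
\end{equation}
Suppose that $p_0$ and $p_1$ are coprime. One of them has degree $l\geqslant1$, so
neither vanishes identically and $h$ is not constant. Moreover, $p(z)$ and
$p_1(z^2)$ have no common zero, so $W$ and $p$ have the same zeroes.

The next lemma shows that the count of poles in the main theorem amounts to
coprimality.

\begin{lemma}\label{Lem.coprime}
The following conditions are equivalent:
\begin{itemize}
\item[$1)$] $\Phi$ is an \textit{R}-function, with exactly $l$ poles if
$a_1\neq0$ and exactly $l-1$ poles if $a_1=0$;
\item[$2)$] $p_0$ and $p_1$ are coprime, and $h$ has the form~\eqref{fractions}.
\end{itemize}
\end{lemma}

\begin{proof}
By~\eqref{K}, condition $2)$ also implies that $\Phi=1/h$ is an
\textit{R}-function, so we may assume this. Lemma~\ref{Lem.root} then applies to
both $h$ and $-\Phi$. Hence $h$ has the form~\eqref{fractions}, the poles of
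$\Phi$ are simple, and $|\deg p_0-\deg p_1|\leqslant1$. If $a_1\neq0$, then
$\deg p_0=l$. If $a_1=0$, the last inequality forces $n=2l+1$ and $\deg p_0=l-1$.
So $1)$ says that $\Phi$ has $\deg p_0$ poles, which means that $p_0$ and $p_1$
are coprime.
\end{proof}

\section{Generalized Hurwitz polynomials}

\subsection{General theory}\label{Sec.general}

Zeroes are always counted with multiplicity.

\begin{definition}[\cite{Tyaglov}]\label{Def.GH}
The polynomial $p$ is \textit{generalized Hurwitz of order $k$} (of type~I) if its
zeroes in the closed right half-plane are $k$ simple real zeroes
$0\leqslant\mu_1<\dots<\mu_k$, if $p(-\mu_j)\neq0$ whenever $\mu_j>0$, and if the
number of zeroes of $p$ is
\begin{itemize}
\item[(a)] even in $(-\mu_1,0)$;
\item[(b)] odd in $(-\mu_{j+1},-\mu_j)$ for $j=1,\dots,k-1$;
\item[(c)] congruent to $n-1$ modulo $2$ in $(-\infty,-\mu_k)$.
\end{itemize}
For $k=0$, conditions (a)--(c) are void and $p$ is stable.
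\end{definition}

\begin{lemma}\label{Lem.sign}
The polynomial $p$ is generalized Hurwitz if and only if every zero $\mu$ of $p$
with $\Re\mu\geqslant0$ satisfies
\begin{equation}\label{sign}
\mu\in\mathbb{R}\qquad\text{and}\qquad p'(\mu)\,p_1(\mu^2)>0.
\end{equation}
\end{lemma}

\begin{proof}
If $p(\mu)=0$, then $p(-\mu)=-2\mu p_1(\mu^2)$. Hence either property implies that
the zeroes in the closed right half-plane are real and simple, say
$0\leqslant\mu_1<\dots<\mu_k$, and that $p(-\mu_j)\neq0$ for $\mu_j>0$. Assume
this, with $k\geqslant1$, and let $N_j$ be the number of zeroes of $p$ in the open
interval $(-\mu_j,\mu_j)$.

The inequality~\eqref{sign} holds at $\mu_j$ if and only if $N_j$ is even. Indeed,
if $\mu_j>0$, then $p$ has the sign of $-p_1(\mu_j^2)$ at $-\mu_j$, and the sign
of $-p'(\mu_j)$ just to the left of $\mu_j$. If $\mu_j=0$, then $N_j=0$ and
$p'(0)p_1(0)=p'(0)^2>0$.

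The intervals in (a) and (b) contain $N_1$ and $N_{j+1}-N_j-1$ zeroes,
respectively. So (a) and (b) together say that all $N_j$ are even. They imply (c),
because $p$ has $N_k+1$ zeroes in $[-\mu_k,+\infty)$ and the total number of its
real zeroes has the parity of $n$.
\end{proof}

\begin{theorem}[{\cite[Theorem~5.3]{Tyaglov}}]\label{Th.main}
The polynomial~\eqref{poly} is generalized Hurwitz if and only if $\Phi$ is an
\textit{R}-function with exactly $l$ poles when $a_1\neq0$, and exactly $l-1$
poles when $a_1=0$. In that case, let $k$ be the order of $p$ and $\nu$ the number
of nonnegative poles of $\Phi$. Then
\begin{equation}\label{order}
k=\begin{cases}
\nu+1&\text{if $n$ is odd and $a_0a_1\leqslant0$},\\
\nu&\text{otherwise}.
\end{cases}
\end{equation}
\end{theorem}

\begin{proof}
By Lemmata~\ref{Lem.coprime} and~\ref{Lem.sign}, the first assertion is that
condition $2)$ of Lemma~\ref{Lem.coprime} is equivalent to the validity
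of~\eqref{sign} at all zeroes of $p$ in the closed right half-plane.

\medskip
\noindent\textit{Sufficiency.} Assume $2)$, and let $p(\mu)=0$,
$\Re\mu\geqslant0$. Then $W(\mu)=0$, and~\eqref{K} gives
\[
0=\Im W(\mu)=\bigl(1+2K(\mu^2)\Re\mu\bigr)\Im\mu .
\]
So $\mu$ is real, and $p'(\mu)/p_1(\mu^2)=W'(\mu)=1+2\mu K(\mu^2)>0$. This
is~\eqref{sign}.

\medskip
\noindent\textit{Necessity.} Assume~\eqref{sign}. A common zero of $p_0$ and $p_1$
could be written as $\mu^2$ with $\Re\mu\geqslant0$. This would give
$p(\mu)=p_1(\mu^2)=0$, contrary to~\eqref{sign}. So $p_0$ and $p_1$ are coprime.

The function $g(z)=p_1(z^2)/p(z)$ is holomorphic in the quadrant
$Q=\{\Re z>0,\ \Im z>0\}$. We check that $\limsup\Im g\leqslant0$ at each boundary
point of $Q$.
\begin{itemize}
\item At a point $x\geqslant0$ with $p(x)\neq0$, the function $g$ is continuous
and real.
\item Near a zero $\mu\geqslant0$ of $p$, we have $g(z)=\rho/(z-\mu)+G(z)$, where
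$\rho=p_1(\mu^2)/p'(\mu)>0$, the function $G$ is holomorphic at $\mu$, and
$G(\mu)$ is real. Hence $\Im g(z)\leqslant\Im G(z)\to0$ as $z\to\mu$ in $Q$.
\item At a point $iy$ with $y>0$, we have
$p(iy)=p_0(-y^2)+iyp_1(-y^2)\neq0$. So $g$ is continuous there, and
\begin{equation}\label{boundary}
\Im g(iy)=-\frac{y\,p_1(-y^2)^2}{|p(iy)|^2}\leqslant0 .
\end{equation}
\item As $z\to\infty$, we have $g(z)\to0$, because $p_1(z^2)$ has degree less
than $n$.
\end{itemize}
By the maximum principle, $\Im g\leqslant0$ in $Q$. Since $1/g(z)=z+h(z^2)$, it
follows that
\[
\Im h(z^2)\geqslant-\Im z\geqslant-|z|\qquad(z\in Q,\ p_1(z^2)\neq0).
\]
The map $z\mapsto z^2$ takes $Q$ onto $\mathbb{C}_+$, so $h$ has the
form~\eqref{fractions} by Lemma~\ref{Lem.root}. This is $2)$.

\medskip
\noindent\textit{The order.} On $[0,+\infty)$, the function $H(x)=h(x^2)$ has
$\nu$ distinct zeroes and $W(x)=x+H(x)$ has $k$. Their common poles cut
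$[0,+\infty)$ into intervals. On each such interval $I$, both functions are
continuous and strictly increasing by~\eqref{K}. They start from the same value
$L$, namely $L=h(0)$ if $0\in I$, and $L=-\infty$ otherwise.

At the right end of $I$ we have $W\to+\infty$. So $W$ has one zero in $I$ if
$L\leqslant0$, and none otherwise. The same is true of $H$, provided that its
limit at the right end is positive. This limit is $+\infty$ at a pole. As
$x\to+\infty$, it is $+\infty$ for even $n$ (where $\alpha>0$) and $a_1/a_0$ for
odd $n$. The only exception is therefore the unbounded interval when $n$ is odd
and $a_1\leqslant0$. There $H<0$ throughout, so $L<0$, and $W$ has one zero while
$H$ has none. This proves~\eqref{order}.
\end{proof}

\begin{remark}\label{Rem.linear}
The statement in~\cite{Tyaglov} formally includes $n=1$. In that case
$\Phi=a_0/a_1$ is a constant, or is undefined, so it is not an
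\textit{R}-function in the strict sense. The polynomial $a_0z+a_1$ is always
generalized Hurwitz. Its order is $1$ if $a_1\leqslant0$ and $0$ otherwise, which
agrees with~\eqref{order} for $\nu=0$.
\end{remark}

\begin{remark}
For $k=0$, Theorem~\ref{Th.main} is the Hermite--Biehler criterion: all poles of
$\Phi$ are negative, and $a_1>0$ if $n$ is odd. For $k=[(n+1)/2]$ and $p(0)\neq0$,
it is the characterization of self-interlacing polynomials of type~I
from~\cite[Section~4]{Tyaglov}: all poles of $\Phi$ are positive, and $a_1<0$ if
$n$ is odd.
\end{remark}

\subsection{Criteria of Hurwitz and of Li\'enard and Chipart
type}\label{Sec.criteria}

Here we quote two classical facts. The first is Descartes' rule: if all zeroes of
a real polynomial are real, then the number of its positive zeroes equals the
number of sign changes in its coefficients. We write $v(\dots)$ for the number of
sign changes in a sequence, zero terms being omitted.

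The second is the criterion of Hermite and Hurwitz
(see~\cite[Chapter~XV]{Gantmacher} or~\cite{HoltzTyaglov}). Let
$B(u)=b_0u^l+\dots+b_l$ and $C(u)=c_0u^l+\dots+c_l$ be real polynomials with
$b_0\neq0$. Then $B$ and $C$ are coprime and $C/B$ is an \textit{R}-function if
and only if the leading principal minors $\nabla_2,\nabla_4,\dots,\nabla_{2l}$ of
the matrix
\[
\begin{pmatrix}
b_0&b_1&b_2&\dots\\
c_0&c_1&c_2&\dots\\
0&b_0&b_1&\dots\\
0&c_0&c_1&\dots\\
\vdots&\vdots&\vdots&\ddots
\end{pmatrix}
\]
are positive. Coefficients with indices out of range are taken to be zero.

Let $\Delta_m=\det(a_{2j-i})_{i,j=1}^m$ be the Hurwitz minors of $p$. Put
$\delta=1$ if $a_n=0$, and $\delta=0$ otherwise.

\begin{corol}[\cite{Tyaglov}]
The polynomial~\eqref{poly} is generalized Hurwitz if and only if
$\Delta_{n-1}>0$, $\Delta_{n-3}>0,\dots$ Its order is then
\[
k=v(a_n,a_{n-2},a_{n-4},\dots,1)+\delta=v(a_n,a_{n-1},a_{n-3},\dots,1)+\delta .
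\]
\end{corol}

\begin{proof}
For even $n$, take $(B,C)=(p_0,p_1)$; then $C/B=\Phi$ and
$\nabla_{2j}=a_0\Delta_{2j-1}$. For odd $n$, take $(B,C)=(p_1,-p_0)$; then
$C/B=-1/\Phi$, which is an \textit{R}-function exactly when $\Phi$ is, and
$\nabla_{2j}=\Delta_{2j}$. The first assertion now follows from
Theorem~\ref{Th.main} and Lemma~\ref{Lem.coprime}.

Let $p$ be generalized Hurwitz. Then $p_0$ and $p_1$ have only real and simple
zeroes, so $\nu=v(a_n,a_{n-2},\dots)+\delta$. If $a_1=0$, then $h(u)\sim a_3/(a_0u)$
at infinity, and $a_3<0$ by~\eqref{fractions}. So the leading coefficient of $p_0$
is negative exactly in the first case of~\eqref{order}. This gives the first
formula for $k$.

The leading coefficient of $p_1$ is $a_0$ or $a_0/\alpha$, so it is positive, and
$p_1$ has $v(a_{n-1},a_{n-3},\dots,1)$ positive zeroes. In the count
proving~\eqref{order}, each of them gives an interval with $L=-\infty$, and hence
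one zero of $p$. The remaining interval starts at $0$ and contains a zero of $p$
exactly when $h(+0)\leqslant0$. This happens if and only if either $a_n=0$, or
$a_n$ and the first nonzero term of $a_{n-1},a_{n-3},\dots$ have opposite signs.
The second formula follows.
\end{proof}

\end{document}
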